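\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Non-realizable root systems of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each realization of the root system of a Coxeter group in a real vector space makes the roots into an oriented matroid on which the group acts. Dyer and Wang conjectured that infinite Coxeter groups also have many non-realizable oriented matroids of this kind, but none was known. We construct one for every irreducible Coxeter system of rank at least four whose reflection representations have two or more moduli, by deforming them over an ordered division ring. For the universal group of rank four we construct continuum many which are representable over no division ring. We also obtain the root system of a Coxeter groupoid from its presentation, under a hypothesis in rank three, and deduce that simplicial oriented geometries can be recognized from their two-dimensional links.
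\end{abstract}

\maketitle

\section{Introduction}

The roots of a Coxeter group are usually handled as vectors, but many arguments only ask which roots lie in the cone spanned by other roots. This information is an oriented matroid on the abstract root system, stable under the group. Its hemispaces give biclosed sets, so it bears on the conjectures about weak order in \cite{DyW}. An infinite Coxeter group often has a continuous family of reflection representations \cite{Vin}, and different members can give different oriented matroids.

After characterizing simplicial oriented geometries as groupoids with root systems, Dyer and Wang \cite{DW} asked how far the theory extends beyond vector spaces. For groups, they conjectured that there are many stable oriented matroids which are not realizable, observed that no example was known, and posed the problem of constructing one (see the footnote to 5.2 and problem (2) of 5.4 in \cite{DW}). For groupoids, they pointed out in \cite[5.3]{DW} that the existing theory has to assume a realized root system from the start. This paper addresses both points.

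The related results that we know of go in the direction of realizability. The oriented matroids of realized root systems were classified in \cite{DW2} for finite, affine and rank three groups. In rank three every biclosed set is weakly separable \cite{six}. Brink--Howlett groupoids have root systems in real vector spaces \cite{DG}. We know of no non-realizable example for a Coxeter group found since \cite{DW}.

For an irreducible Coxeter system $(W,S)$, let $d(W)$ be the number of edges of the Coxeter graph labelled $\infty$ plus the number of independent cycles of that graph. This is the number of moduli of the real reflection representations. Our main result, Theorem \ref{main}, says that if $|S|\geq 4$ and $d(W)\geq 2$, then $W$ has a stable oriented matroid of rank $|S|$ in which some finite set of roots is representable over no field. It covers, for instance, every irreducible right-angled group of rank at least four. The groups left out are those whose graph is a tree with at most one label $\infty$, or has one cycle and only finite labels. We do not settle the conjecture for them.

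It is classical, going back to Hilbert, that the theorem of Pappus fails over noncommutative ordered division rings. We make two moduli of the reflection representation fail to commute. The difficulty is to detect this using roots alone, for an arbitrary Coxeter graph. The key ingredients are (1) an incidence theorem for roots which holds exactly when two matrix coefficients commute, (2) a density argument producing coefficients which do not commute, and (3) the fact that $W$ acts projectively on every representation of the matroid, whether or not this was assumed.

A second construction perturbs a real root system independently along different orbits of planes. It is an equivariant form of local perturbation \cite[7.3]{OM}. For the universal group of rank four it gives continuum many stable oriented matroids which contain a V\'amos configuration, and so are not representable even over division rings (Theorem \ref{vamos}).

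Section \ref{groupoids} is independent of the rest. We show that a groupoid with a Coxeter presentation has an abstract root system as soon as its parts of rank three behave well (Theorem \ref{local}). The method is Tits' local approach \cite{Tits}, and the hypothesis plays the role of Dehornoy's cube condition \cite{Deh}. Together with the main theorem of \cite{DW}, this shows that a closed simply connected triangulated manifold of dimension at least three, whose two-dimensional links are pseudoline arrangements, is the sphere of a simplicial oriented geometry.

\section{Preliminaries}

\subsection{Oriented matroids}\label{om}
We follow \cite[Section 2]{DW}. An oriented matroid is a possibly infinite set with a fixed point free involution and a finitary closure operator $\cx$, subject to the axioms (M1)--(M6) given there. In a right vector space over an ordered division ring, any set of rays stable under negation is an oriented matroid, with $\cx(X)$ the set of its rays in the cone spanned by $X$. The axioms are checked as over $\R$.

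The axioms involve finitely many elements at a time, so an oriented matroid of finite rank may also be given by a chirotope \cite[3.5]{OM}. In rank four this is a nonzero alternating sign function $\chi$ on quadruples such that, for every triple $A$ and quintuple $Z=(z_1,\ldots,z_5)$, the five terms
\begin{equation}\label{gp}
(-1)^i\,\chi(A,z_i)\,\chi(Z\setminus z_i)
\end{equation}
either all vanish or take both signs.

\subsection{}
Let $(W,S)$ be a Coxeter system of finite rank $n$, with set of reflections $T$. Its abstract root system is $\Phi=T\times\{\pm\}$, with $\Phi^+=T\times\{+\}$ and $\Pi=S\times\{+\}$. The action of $W$ satisfies $w(s,+)=(wsw^{-1},\pm)$ for $s\in S$, with sign $+$ exactly when $l(ws)>l(w)$. We write $s_\alpha$ for the reflection of a root $\alpha$.

\begin{definition}
An \emph{oriented matroid root system} of $(W,S)$ is a simple oriented matroid $(\Phi,-,\cx)$ such that

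(R1) $\cx(wX)=w\cx(X)$ for $w\in W$ and $X\subseteq\Phi$,

(R2) $\cx(\Pi)=\Phi^+$,

(R3) $s_\alpha\beta\in\cx(\{\alpha,-\alpha,\beta\})$ for $\alpha,\beta\in\Phi$.

We regard its underlying matroid as a matroid on $T$. We call it \emph{non-realizable} if that matroid has a finite restriction which is representable over no field.
\end{definition}

The finiteness requirement excludes examples obtained merely by replacing $\R$ with a non-archimedean ordered field.

\subsection{Reflection representations}
Let $D$ be an ordered division ring with $\R$ in its centre. A \emph{Cartan matrix} over $D$ is a matrix $(c_{rs})_{r,s\in S}$ with $c_{ss}=2$ and with $c_{rs}=0$ if $m_{rs}=2$. If $m_{rs}\geq3$, we require $c_{rs}<0$, and that $\kappa_{rs}=c_{rs}c_{sr}$ be equal to $4\cos^2(\pi/m_{rs})$ for finite $m_{rs}$ and at least $4$ otherwise.

Let $V$ be the right vector space with basis $(\alpha_s)_{s\in S}$. Define linear forms by $\alpha_r^\vee(\alpha_s)=c_{rs}$, and put $s(v)=v-\alpha_s\,\alpha_s^\vee(v)$. A vector $\gamma=w\alpha_s$ is called a root, with coroot $\gamma^\vee=\alpha_s^\vee w^{-1}$. For two roots put $\kappa(\beta,\gamma)=\beta^\vee(\gamma)\gamma^\vee(\beta)$.

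\begin{lemma}\label{rep}
This defines a faithful action of $W$ on $V$. The rays of the roots identify with $\Phi$, and form an oriented matroid root system of rank $n$.
\end{lemma}

\begin{proof}
Suppose $m_{rs}\geq3$ and put $e=-c_{rs}^{-1}>0$. Replacing $\alpha_s,\alpha_s^\vee$ by $\alpha_se,e^{-1}\alpha_s^\vee$ changes $c_{rs},c_{sr}$ to $-1,-\kappa_{rs}$. These lie in the commutative ordered field $\R(\kappa_{rs})$, so the usual calculation in rank two applies. It gives the braid relation. It also shows that $w\alpha_s$ is a nonnegative combination of $\alpha_r,\alpha_s$ when $w\in\langle r,s\rangle$ and $l(ws)>l(w)$. Both facts are clear if $m_{rs}=2$.

The induction on length in \cite[5.4]{Hum} uses nothing more. It shows, for all $w\in W$, that the coordinates of $w\alpha_s$ are nonnegative if $l(ws)>l(w)$ and nonpositive otherwise. So the action is faithful. Since $w\alpha_s$ spans the $(-1)$-eigenspace of $wsw^{-1}$, we get an equivariant, sign preserving map from $\Phi$ onto the rays of the roots. It is injective, because $(s,+)$ is the only positive root made negative by $s$. Conditions (R1)--(R3) are now immediate.
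\end{proof}

\section{Representations with two moduli}

In this section, and up to Corollary \ref{cor}, $(W,S)$ is irreducible with $n\geq4$ and $d(W)\geq2$. Then $W$ is neither finite nor affine, so it contains a nonabelian free group \cite{MV}.

\subsection{}\label{constr}
Let $R$ be the ring of real Laurent polynomials in $x,y,q$, where $q$ is central and $yx=qxy$. Order the monomials $x^iy^jq^k$ lexicographically, and call an element positive if its leading coefficient is positive. Then $R$ is an ordered Noetherian domain. The order extends to its division ring of fractions $D$ (see \cite{Fuchs}), and $x,y>1$.

Fix a spanning tree of the Coxeter graph. A \emph{modulus of the first kind} is an edge labelled $\infty$. A \emph{modulus of the second kind} is an edge outside the tree, with a chosen orientation. One edge may give both kinds, and there are $d(W)$ moduli in all. Choose two of them and attach the variables $x$ and $y$ to them.

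Start from $c_{rs}=-2\cos(\pi/m_{rs})$. If the variable $z$ is attached to a modulus $(r,s)$ of the first kind, multiply $c_{rs}$ and $c_{sr}$ by $z$. If it is of the second kind, multiply $c_{rs}$ by $z$ and $c_{sr}$ by $z^{-1}$. If both variables lie on one edge, let $x$ be of the first kind and put $c_{rs}=-2xy$, $c_{sr}=-2y^{-1}x$. This is a Cartan matrix over $D$ with entries in $R$. Let $V$ be its representation and $M$ the resulting oriented matroid root system.

Putting $q=1$ and evaluating $(x,y)$ at a point $p\in(1,\infty)^2$ gives a real representation $V_p$. Call $p$ \emph{generic} if its coordinates are multiplicatively independent. For $f\in R$, let $\bar f\in\R[x^{\pm1},y^{\pm1}]$ be its value at $q=1$.

\begin{lemma}\label{special}
(a) Roots which are linearly independent in some $V_p$ are linearly independent in $V$.

(b) Let $U$ be a proper subspace of $V$. There are a generic $p$ and a nonzero linear form on $V_p$ which vanishes at every root that lies in $U$.

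(c) If $f,g\in R$ and $d\bar f\wedge d\bar g\neq0$, then $fg\neq gf$.
\end{lemma}

\begin{proof}
(a) In a nontrivial linear relation over $D$, clear denominators and divide by the largest common power of $q-1$. At $q=1$ the relation remains nontrivial. So all maximal minors vanish identically in $p$.

(b) Treat a nonzero linear form vanishing on $U$ in the same way. Its value at $q=1$ is nonzero at some generic $p$.

(c) A check on monomials gives
\[
fg-gf\equiv(1-q)\,xy\,(\partial_x\bar f\,\partial_y\bar g-\partial_y\bar f\,\partial_x\bar g)\pmod{(q-1)^2}.\qedhere
\]
\end{proof}

\subsection{}\label{cycles}
We now work in the real representations, and regard roots and coroots as functions of $p$. For an oriented cycle of the Coxeter graph, let $Z$ be the product of the $|c_{rs}|$ along it, and $Z'$ the product along the reversed cycle.

Let $s_1,\ldots,s_k$ be an induced cycle. Put $\delta=s_3\cdots s_{k-1}\alpha_k$, which means $\alpha_3$ if $k=3$. Each of the three roots $\alpha_1,\alpha_2,\delta$ pairs negatively with the coroots of the other two. Direct expansion gives
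\begin{gather}
\alpha_1^\vee(\alpha_2)\,\alpha_2^\vee(\delta)\,\delta^\vee(\alpha_1)=-Z,\notag\\
\kappa(\alpha_1,s_2\delta)=\kappa_{1k}+\kappa_{12}\kappa_{23}\cdots\kappa_{k-1,k}+Z+Z'.\label{kap}
\end{gather}

\begin{lemma}\label{pair}
Let $p$ be generic and let $\partial$ be a nonzero tangent vector at $p$. There are roots $\eta,\eta'$ such that $\kappa(\eta,\eta')>4$ at $p$ and $\partial\kappa(\eta,\eta')\neq0$.
\end{lemma}

\begin{proof}
If $\partial z\neq0$ for a variable $z$ of the first kind, take the simple roots at the ends of its edge, for which $\kappa=4z^2$.

Otherwise $\partial$ kills every $\kappa_{rs}$, and $\partial z\neq0$ for a variable $z$ of the second kind. The quantity $\partial\log(Z/Z')$ is additive on cycles. It equals $\pm2\,\partial\log z$ on the cycle formed by the edge of $z$ and the tree. Induced cycles generate all cycles, so it is nonzero on some induced cycle. For that cycle $Z/Z'$ is a nonconstant monomial, so $Z\neq Z'$ at $p$.

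The product $ZZ'$ is the product of the $\kappa_{rs}$ along the cycle. It is therefore at least $1$ and is killed by $\partial$. Hence the right side of \eqref{kap} exceeds $4$, and its derivative is $(Z-Z')\,\partial\log Z\neq0$.
\end{proof}

For such a pair, $u=s_\eta s_{\eta'}$ has eigenvalues $\mu>1$ and $\mu^{-1}$ on the span of $\eta,\eta'$, where $\mu+\mu^{-1}=\kappa(\eta,\eta')-2$. It fixes a complement pointwise.

Let $\rad\subseteq V_p$ be the common kernel of the coroots, which is the space of $W$-fixed vectors.

\begin{lemma}\label{dense}
Let $p$ be generic. Consider finitely many conditions on $w\in W$, each of the form $\ell(wv)\neq0$ or $\ell(w^{-1}v)\neq0$, where $\ell$ is a nonzero linear form on $V_p$ and $v\notin\rad$. Then some $w$ satisfies all of them.
\end{lemma}

\begin{proof}
Let $W^0$ be the intersection of $W$ with the identity component of its Zariski closure. It is normal of finite index and is irreducible in the Zariski topology. So it suffices to show that a $W^0$-stable subspace $U\not\subseteq\rad$ equals $V_p$.

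A $W$-stable subspace not contained in $\rad$ contains a simple root, and hence all of them. Thus $\bar V=V_p/\rad$ is irreducible. By Clifford's theorem, $\bar V$ is a direct sum of isotypic $W^0$-modules, permuted transitively by $W$. Take $u$ as above and $N\geq1$ with $u^N\in W^0$. Since $\mu^N$ is a simple eigenvalue of $u^N$ on $\bar V$, one summand is irreducible, and so all are.

Suppose there is more than one summand. Then some reflection $s$ moves one of them. The rank one map $s-1$ is injective on it, so the summands are lines, and $W^0$ acts on $\bar V$ through an abelian group. The kernel of the action on $\bar V$ embeds in $\mathrm{Hom}(\bar V,\rad)$. So $W$ is virtually solvable, a contradiction.

Therefore $U+\rad=V_p$. For every $w\in W$ we get
\[
U\supseteq(wu^Nw^{-1}-1)U=(wu^Nw^{-1}-1)V_p\ni w\eta.
\]
The roots $w\eta$ span $V_p$.
\end{proof}

\begin{proposition}\label{noncomm}
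There are $t\in W$ and a root $\gamma$ such that $\gamma,t\gamma,t^2\gamma,t^3\gamma$ are linearly independent in $V$, and the elements $\gamma^\vee(t\gamma)$ and $\gamma^\vee(t^2\gamma)$ of $D$ do not commute.
\end{proposition}

\begin{proof}
We first choose three roots $\beta_1,\beta_2,\beta_3$. If $x$ is of the first kind, take the simple roots at the ends of its edge and any third simple root. Otherwise take a shortest cycle through the edge of $x$, oriented like that edge. It is induced, and we take the three roots of \ref{cycles}.

The matrix $C=(\beta_i^\vee(\beta_j))$ has nonpositive off-diagonal entries. Put $\Sigma=\sum_{i<j}\kappa(\beta_i,\beta_j)$, $Y=|C_{12}C_{23}C_{31}|$ and $Y'=|C_{21}C_{32}C_{13}|$. Then $\Sigma+Y\to\infty$ as $x\to\infty$, uniformly for $1<y<2$.

Let $\theta=s_{\beta_1}s_{\beta_2}s_{\beta_3}$, and let $U$ be the span of the $\beta_i$. We have
\[
\det(1-\theta|_U)=\det C=8-2\Sigma-Y-Y',\qquad \tr(\theta|_U)=\Sigma+Y-3.
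\]
On a region $\Omega=\{x>x_0,\ 1<y<2\}$ the first quantity is negative and the second exceeds $1$. The characteristic polynomial of $\theta|_U$ is then $1$ at $0$ and negative at $1$. So its roots satisfy $\lambda>1>\lambda'>0>\lambda''$, and the bound on the trace gives $\lambda>|\lambda''|$. Since $\det C\neq0$, the element $\theta$ fixes a complement of $U$ pointwise. This complement is nonzero because $n\geq4$. Thus $\theta$ is diagonalizable with four distinct eigenvalues, and they and their eigenspaces vary analytically on $\Omega$.

The function $\lambda$ is unbounded. Choose a generic $p\in\Omega$ at which $d\lambda\neq0$, and a nonzero tangent vector $\partial$ at $p$ with $\partial\lambda=0$. Take $\eta$, $u$ and $\mu$ from Lemma \ref{pair}, so that $\partial\mu\neq0$. Near $p$ write
\[
\eta=v_++v_-,\qquad \eta^\vee=\ell_++\ell_-,\qquad uv_\pm=\mu^{\pm1}v_\pm,\qquad \ell_\pm u=\mu^{\pm1}\ell_\pm .
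\]
All four terms are nonzero, because $s_\eta$ inverts $u$ and negates $\eta$ and $\eta^\vee$. Write the projection onto the $\lambda$-eigenline of $\theta$ as $\xi\mapsto\ell(\xi)v$.

The vectors $v$ and $v_+$ are not in $\rad$. By Lemma \ref{dense}, there is $w\in W$ such that, at $p$, the vector $wv_+$ has nonzero components in all four eigenspaces of $\theta$ and $\ell_-(w^{-1}v)\neq0$. Put $\gamma=wu^N\eta$ and $A=\gamma^\vee(v)\ell(\gamma)$. Then
\[
A=\mu^{2N}K+K'+\mu^{-2N}K'',\qquad K=\ell_-(w^{-1}v)\,\ell(wv_+),
\]
where $K,K',K''$ are analytic near $p$ and independent of $N$, and $K(p)\neq0$. Hence $\partial A/A=2N\,\partial\mu/\mu+O(1)$ as $N\to\infty$. Fix $N$ so large that, at $p$, both $A$ and $\partial A$ are nonzero and $\gamma$ has nonzero components in all four eigenspaces. Then $dA\wedge d\lambda\neq0$ at $p$.

Let $h_k=\gamma^\vee(\theta^k\gamma)$. It is the sum of $A\lambda^k$ and three terms which, with their differentials, are exponentially smaller at $p$. Therefore
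\[
dh_k\wedge dh_{2k}=\lambda^{3k}\bigl(kA\;dA\wedge d\log\lambda+o(1)\bigr)
\]
at $p$, and this is nonzero for large $k$. Take $k$ large and odd, and put $t=\theta^k$. The four eigenvalues of $t$ are still distinct, so $\gamma,t\gamma,t^2\gamma,t^3\gamma$ are independent in $V_p$. Parts (a) and (c) of Lemma \ref{special} finish the proof.
\end{proof}

\section{Main results and the proofs}

The next lemma takes the place of the theorem of Pappus.

\begin{lemma}\label{pappus}
Consider a right vector space over a division ring, with an automorphism $t$, a vector $\gamma$ and a linear form $\varphi$. Put $\gamma_i=t^i\gamma$, $g_i=\varphi(\gamma_i)$ and $\sigma_i(v)=v-\gamma_i\varphi(t^{-i}v)$. The four vectors
\[
\gamma_1,\quad\gamma_2,\quad\sigma_0\sigma_1\gamma_3,\quad\sigma_0\sigma_2\gamma_3
\]
are dependent if $g_1g_2=g_2g_1$. They are independent if $g_1g_2\neq g_2g_1$ and $\gamma_0,\ldots,\gamma_3$ are independent.
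\end{lemma}

\begin{proof}
We have $\sigma_1\gamma_3=\gamma_3-\gamma_1g_2$ and $\sigma_2\gamma_3=\gamma_3-\gamma_2g_1$. Hence
\[
\sigma_0\sigma_1\gamma_3-\sigma_0\sigma_2\gamma_3=\gamma_2g_1-\gamma_1g_2+\gamma_0(g_1g_2-g_2g_1).
\]
This gives the first assertion. For the second, note also that $\gamma_3$ has coefficient $1$ in $\sigma_0\sigma_2\gamma_3$.
\end{proof}

\begin{lemma}\label{linear}
Let $(v_a)_{a\in T}$ be a representation in $F^n$ of the underlying matroid of $M$, where $F$ is a field. For each $r\in T$ there is a linear form $\psi$ such that the map $v\mapsto v+\psi(v)v_r$ sends $Fv_a$ onto $Fv_{rar}$ for all $a\in T$.
\end{lemma}

\begin{proof}
By (R3), for $a\neq r$ there is a unique $f(a)\in F$ such that $v_a+f(a)v_r$ spans $Fv_{rar}$. Say that $f$ is \emph{linear} on a set $X$ if it agrees there with $a\mapsto\psi(v_a)$ for some linear form $\psi$. We show that $f$ is linear on $T\setminus\{r\}$.

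First, $f$ is linear on each flat $G$ not containing $r$. Indeed $rGr$ is a flat of the same rank which does not contain $r$. So its span is the graph of a linear map from the span of $G$ to $Fv_r$.

Next let $P$ be a flat of rank three containing $r$, and let $X\subseteq P\setminus\{r\}$ be finite. Since $n\geq4$, Lemmas \ref{special}(b) and \ref{dense} give a root whose reflection $b$ lies outside $P$ and commutes with no element of $X\cup\{r\}$. The flat $P'=bPb$ does not contain $b$. Nor does it contain $r$, for otherwise $r$ and $brb$ would be distinct points of $P$ on a line through $b$. Hence $f$ is linear on $P'\cup\{b\}$, given there by a form $\psi$.

For $a\in X$, the line through $b$ and $bab\in P'$ meets $P$ exactly in $a$. So it misses $r$, and $f$ is linear on it. It follows that $f(a)=\psi(v_a)$. As $X$ was arbitrary, $f$ is linear on $P\setminus\{r\}$.

Any two lines through $r$ lie in a flat of rank three. We can therefore define $f(r)$ so that $f$ is linear on every line through $r$, and then it is linear on all lines. Let $\psi$ be the form which agrees with $f$ on the basis $S$. A reflection outside $S$ has the form $sas$ with $s\in S$ and $a\neq s$ a shorter reflection, and it lies on the line through $s$ and $a$. By induction $\psi$ agrees with $f$ everywhere.

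The map in the statement is surjective, since its image contains $v_a$ for all $a\neq r$ and these vectors span $F^n$. So it also sends $Fv_r$ onto itself.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $(W,S)$ be an irreducible Coxeter system of finite rank $n\geq4$ with $d(W)\geq2$. Then $(W,S)$ has a non-realizable oriented matroid root system of rank $n$.
\end{theorem}

\begin{proof}
We show that $M$ is non-realizable. Suppose instead that every finite restriction of its matroid is representable over some field. By the compactness theorem, the whole matroid has a representation $(v_a)_{a\in T}$ in $F^n$ for some field $F$.

Take $t$ and $\gamma$ from Proposition \ref{noncomm}, and put $r_i=t^is_\gamma t^{-i}$. By Lemma \ref{pappus}, applied in $V$ with $\varphi=\gamma^\vee$, the four reflections
\[
r_1,\quad r_2,\quad r_0r_1r_3r_1r_0,\quad r_0r_2r_3r_2r_0
\]
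are independent in the matroid.

By Lemma \ref{linear}, conjugation by $r_0$ is induced on the lines $Fv_a$ by an automorphism $\sigma(v)=v-\varphi(v)v_{r_0}$ of $F^n$. Composing such maps, we see that conjugation by $t$ is induced by an automorphism $\tau$. Then $\tau^i\sigma\tau^{-i}$ induces conjugation by $r_i$. Apply Lemma \ref{pappus} in $F^n$ to $\tau$, $v_{r_0}$ and $\varphi$. Its four vectors span the lines of the same four reflections. They are dependent because $F$ is commutative, and this is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
An irreducible Coxeter system of finite rank at least four has a non-realizable oriented matroid root system if it is right-angled, or if all $m_{rs}$ with $r\neq s$ are at least $3$.
\end{corollary}

\begin{proof}
In the first case there are at least three labels $\infty$. In the second there are at least three independent cycles.
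\end{proof}

\subsection{Perturbation in rank four}\label{pert}
Now let $W=\langle s_1,\ldots,s_4\rangle$ be the universal Coxeter group of rank four. Fix algebraically independent real numbers $a,b,c>1$. For $\varepsilon\geq0$, consider the symmetric form on $\R^4$ for which the basis vectors $\alpha_i$ are unit vectors and
\begin{gather*}
(\alpha_1|\alpha_2)=-a,\qquad(\alpha_3|\alpha_4)=-c,\\
(\alpha_1|\alpha_3)=(\alpha_1|\alpha_4)=(\alpha_2|\alpha_3)=-b,\qquad(\alpha_2|\alpha_4)=-b-\varepsilon .
\end{gather*}
Each root is a vector which depends polynomially on $\varepsilon$. Let $\chi_+$ be the chirotope given by the sign of the determinant for sufficiently small $\varepsilon>0$. Write $\langle X\rangle$ for the span of $X$ at $\varepsilon=0$, and call a three-dimensional subspace a \emph{plane}.

The reflections of the roots in a two-dimensional subspace generate a dihedral reflection subgroup (see \cite{Dy}). Hence:
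\begin{equation}\label{persist}
\text{at most three roots which are dependent at $\varepsilon=0$ are dependent for all $\varepsilon$.}
\end{equation}

Let $\mathcal H$ be a set of planes which is stable under the action of $W$ at $\varepsilon=0$. For a subspace $U$, put $e(U)=1$ if $U=\R^4$ or $U\in\mathcal H$, and $e(U)=0$ otherwise. Define
\[
\chi(B)=e(\langle B\rangle)\,\chi_+(B).
\]

\begin{lemma}\label{surgery}
The function $\chi$ is the chirotope of an oriented matroid root system.
\end{lemma}

\begin{proof}
Consider the terms \eqref{gp} for $\chi$. They all vanish if $A$ is dependent at $\varepsilon=0$, or if $Z$ does not span for small $\varepsilon>0$. So assume that $H=\langle A\rangle$ is a plane, and that the polynomials $d_i=(-1)^i\det(Z\setminus z_i)$ are not all zero.

We have $\sum d_iz_i=0$. Dividing by the largest common power of $\varepsilon$ and putting $\varepsilon=0$ gives a nontrivial relation $\sum d_i^0z_i=0$. Let $C$ be its support. For $z_i\in C$ we have $\langle Z\setminus z_i\rangle=\langle Z\rangle$, and $d_i^0$ has the sign of $(-1)^i\chi_+(Z\setminus z_i)$.

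Suppose that $C\not\subseteq H$. If $e(\langle Z\rangle)=0$, all terms vanish. Otherwise apply $\det(A,\cdot)$ to the relation at $\varepsilon=0$. This gives two elements of $C\setminus H$ whose terms are nonzero and of opposite signs.

Suppose that $C\subseteq H$. We claim that each term is $e(H)e(\langle Z\rangle)$ times the corresponding term for $\chi_+$, which suffices. This is clear for $z_i\in C$. Let $z_i\notin C$, and assume $\chi_+(Z\setminus z_i)\neq0$, as we may. By \eqref{persist}, any three elements of $Z\setminus z_i$ are independent at $\varepsilon=0$. So $C=Z\setminus z_i$, and it spans $H$. Then $\langle A,z_i\rangle=\langle Z\rangle$, and the claim follows.

Thus $\chi$ is a chirotope. It agrees with the chirotope at $\varepsilon=0$ on the bases of the latter, so it is simple of rank four. Condition (R1) holds because $\chi(wB)=\det(w)\chi(B)$. The signs of the coordinates of a root do not depend on $\varepsilon$, which gives (R2). Finally, replacing $\beta$ by $s_\alpha\beta$ in a quadruple containing $\alpha$ changes neither its span nor its determinant. This gives (R3).
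\end{proof}

\begin{theorem}\label{vamos}
The universal Coxeter group of rank four has continuum many distinct oriented matroid root systems in each of which some set of eight roots is representable over no division ring.
\end{theorem}

\begin{proof}
Put $g=s_3s_4$. For $h\in\langle s_3,s_4\rangle$ let $L_h=\{h\alpha_1,h\alpha_2\}$. Let a prime denote orthogonal projection onto the span $E$ of $\alpha_3,\alpha_4$, on which the form is nondegenerate. Then $h\alpha_i-\alpha_i=(h-1)\alpha_i'$. For $k\geq1$ the map $g^k-1$ is invertible on $E$. The vectors $\alpha_1',\alpha_2'$ are independent when $\varepsilon>0$. So $\chi_+$ is nonzero on $L_1\cup L_{g^k}$.

Now put $\varepsilon=0$. The vector $\xi=\alpha_1-\alpha_2$ is orthogonal to $E$ and to $\zeta=\alpha_1+\alpha_2$. So $L_1\cup L_{g^k}$ spans a plane $H_k$ with basis $\xi,\zeta,g^k\zeta$. We have
\[
\nu:=(\zeta'|\zeta')=\frac{8b^2}{1-c},\qquad (\zeta|g^k\zeta)=2-2a+\nu f_k,\qquad f_k=\tfrac12\tr(g^k|_E)-1,
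\]
and the numbers $f_k\in\mathbb Q(c)$ are positive and distinct. The Gram determinant of the basis is
\[
-\nu f_k\,(2+2a)\,(4-4a+\nu f_k).
\]
The group $W$ acts by isometries defined over $K=\mathbb Q(a,b,c)$. So the class of this determinant modulo squares in $K$ is an invariant of the orbit of $H_k$. As a polynomial in $a$, the determinant has two simple roots, namely $-1$ and a root which determines $k$. Hence the planes $H_k$ lie in different orbits.

For a nonempty proper subset $I$ of the positive integers, let $\mathcal H$ be the union of the orbits of the $H_k$ with $k\in I$. Let $M_I$ be the oriented matroid of Lemma \ref{surgery}. The set $L_1\cup L_{g^k}$ is independent in $M_I$ exactly when $k\in I$, so the $M_I$ are distinct.

Choose $k\in I$ and $l\notin I$, and consider the four pairs
\[
\Lambda_1=L_1,\qquad\Lambda_2=L_{g^k},\qquad\Lambda_3=L_{s_3},\qquad\Lambda_4=L_{s_3g^l}.
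\]
In $M_I$ the set $\Lambda_1\cup\Lambda_2$ has rank four, and $\Lambda_3\cup\Lambda_4$ has rank three. For $i\leq2<j$, the pairs $\Lambda_i$ and $\Lambda_j$ differ by a reflection, so their union has rank at most three. The union of any three of the pairs has rank four already at $\varepsilon=0$. This is because $\langle s_3,s_4\rangle$ acts freely on the orbit of $\zeta'$, and three distinct points of a hyperbola in $E$ are not collinear.

Suppose these eight roots had a representation over a division ring. Then $\Lambda_3$ and $\Lambda_4$ would span two projective lines meeting in a point. Each of the other two lines would meet both of these without lying in their plane, and so would pass through that point. This contradicts the rank of $\Lambda_1\cup\Lambda_2$.
\end{proof}

\section{Coxeter groupoids}\label{groupoids}

\subsection{}
A \emph{Coxeter scheme} consists of a finite set $I$ of colours, a set of objects, involutions $\rho_i$ ($i\in I$) of the set of objects, and numbers $m^a_{ij}=m^a_{ji}\in\{2,3,\ldots,\infty\}$ for each object $a$ and $i\neq j$. We require that $m_{ij}$ be constant on the orbits of $\langle\rho_i,\rho_j\rangle$, and that $(\rho_i\rho_j)^ma=a$ when $m=m^a_{ij}$ is finite. Its \emph{Coxeter groupoid} has generators $s_i\colon\rho_ia\to a$ and relations $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$. This is the presentation of \cite{HY}, but no Cartan matrices or roots are given.

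The \emph{Cayley graph} at $a$ has as vertices the morphisms with codomain $a$, and has an edge of colour $i$ between $g$ and $gs_i$. It is bipartite. The \emph{type} of a vertex is its domain. A \emph{residue} is a component of the subgraph with two given colours $i,j$.

Call a Cayley graph \emph{gated} if the following two conditions hold. Each residue $Q$ is a cycle of length $2m_{ij}$, or a line when $m_{ij}=\infty$. For each vertex $o$, each residue $Q$ contains a \emph{gate} $p$, meaning that $d(o,z)=d(o,p)+d_Q(p,z)$ for all $z\in Q$. Cayley graphs with at most two colours are gated. In a gated graph, if both neighbours of $z$ in $Q$ are closer to $o$ than $z$ is, then $Q$ is finite and $z$ is opposite the gate.

\begin{theorem}\label{local}
Suppose that the restrictions of a Coxeter scheme to all sets of three colours have gated Cayley graphs. Then each Cayley graph $\Gamma$ of the scheme is gated. Its vertices are the objects of a connected, simply connected, real, principal signed groupoid set whose simple morphisms are the edges. If $\Gamma$ is finite, it is the tope graph of a simplicial oriented geometry.
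\end{theorem}

\begin{proof}
Fix an object $a$. We build graphs $X_0\subseteq X_1\subseteq\cdots$ with coloured edges, in which each vertex has a type and a level. The graph $X_0$ is one vertex $o$ of type $a$ and level $0$, and every later vertex has a neighbour on the level below. We maintain the following property of $X_n$.

$(*)$ For $|J|\leq3$, each $J$-component is isomorphic, with its colours and types, to a ball of some radius $n-k$ in a Cayley graph of the restriction to $J$. The level of a vertex is $k$ plus its distance from the centre.

Call $(v,i)$ \emph{free} if $v$ has level $n$ and has no edge of colour $i$. For free pairs, write $(v,i)\sim(v',j)$ if they are equal, or if $i\neq j$ and $v,v'$ are the ends of an $\{i,j\}$-component which is a path with $2m_{ij}-2$ edges.

Suppose that $v,v'$ lie in one $J$-component, with $i,j\in J$ and $|J|\leq3$, and view it inside its Cayley graph. Since that graph is gated, $(v,i)\sim(v',j)$ holds exactly when $vs_i=v's_j$ there. Three pairs involve at most three colours, so $\sim$ is an equivalence relation.

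Form $X_{n+1}$ by adding one vertex of level $n+1$ for each class, joined to $v$ by an edge of colour $i$ for each $(v,i)$ in the class. Two pairs in one class with colours in $J$ lie in the same $J$-component. So the previous paragraph shows that each $J$-component grows into the next ball. The new types are well defined, and $(*)$ persists.

In $X=\bigcup X_n$, every vertex has one edge of each colour, and the defining relations give closed paths. Conversely, at a highest vertex of a closed path, the path either backtracks or crosses the top of a finite residue. One relation then removes this visit to the highest level. So every closed path follows from the relations, and $X=\Gamma$. The level is the distance from $o$. Property $(*)$ for $|J|=2$, for all choices of $a$, says that $\Gamma$ is gated.

For an edge $xy$ put $H(x,y)=\{z\mid d(z,x)<d(z,y)\}$. We claim that $H(x',y')=H(x,y)$ for any edge $x'y'$ with $x'\in H(x,y)$ and $y'\notin H(x,y)$. Use induction on $k=d(x,x')$. Note that $d(y,y')=k$ and $d(x,y')=d(y,x')=k+1$. The case $k=0$ is trivial.

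For $k>0$, take a neighbour $x''$ of $x'$ with $d(x,x'')=k-1$, and let $Q$ be the residue through $x'',x',y'$. The vertex $x'$ is a local maximum of the distance from $y$ on $Q$. So $Q$ is a cycle of length $2m$, and the gate of $y$ is the vertex $\bar x'$ opposite $x'$. The other neighbour of $y'$ in $Q$ is at distance $k-1$ from $y$, hence at most $k$ from $x$. So the gate of $x$ is the vertex $\bar y'$ opposite $y'$. Now $\bar y'\in H(x,y)$, $\bar x'\notin H(x,y)$ and $d(x,\bar y')=k+1-m<k$. By induction $H(\bar y',\bar x')=H(x,y)$. The existence of gates gives $H(\bar y',\bar x')=H(x',y')$, proving the claim.

Take the sets $H(x,y)$ as roots, with complementation as the involution. The positive roots at a vertex are those containing it. By the claim, an edge changes the sign of exactly one positive root, and a geodesic changes no sign twice. So we obtain a real principal signed groupoid set. In its weak order at $o$, we have $u\leq v$ when $u$ lies on a geodesic from $o$ to $v$.

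Suppose $\Gamma$ is finite. Let $u,v$ be distinct covers of $x$, and let $\bar x$ be opposite $x$ in the residue through $u,x,v$. The gate of $o$ is $x$, so $\bar x\geq u,v$. For any $z\geq u,v$, the gate of $z$ is $\bar x$, so $z\geq\bar x$. Thus $\bar x=u\vee v$. By the diamond lemma the order has a maximum. A finite bounded poset in which any two covers of an element have a join is a lattice \cite[Lemma 2.1]{BEZ}. Finally, by \cite[Theorem 4.7]{DW}, a finite, connected, simply connected, real, principal signed groupoid set whose weak orders are lattices comes from a simplicial oriented geometry.
\end{proof}

\begin{corollary}
Let $\Delta$ be a closed, connected, simply connected combinatorial manifold of dimension at least three. Suppose that the link of every face of codimension three is the triangulated sphere of a simplicial pseudoline arrangement. Then $\Delta$ is the triangulated sphere of a simplicial oriented geometry.
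\end{corollary}

\begin{proof}
Each face of codimension two lies in an even number of facets. Since $\Delta$ is simply connected, its vertices can be coloured so that every facet has each colour once \cite{Jos}. The facets are then the objects of a Coxeter scheme. By simple connectivity, its Cayley graph is the dual graph of $\Delta$, and the Cayley graphs with three colours are the dual graphs of the links. The latter are gated, because the gate of a tope $P$ in the star of a covector $Y$ is $Y\circ P$.

By Theorem \ref{local}, the dual graph of $\Delta$ is the tope graph of a simplicial oriented geometry. In both complexes, the stars of the faces of codimension two are the intervals from a facet to the join of two of its neighbours, in the weak order at that facet. So the edge colourings of the two dual graphs correspond. In both complexes the faces are the components of the subgraphs with given sets of colours, so the complexes are isomorphic.
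\end{proof}

\section{Final comments and open questions}

\subsection{}
The hypothesis $d(W)\geq2$ is the exact limit of the method of Theorem \ref{main}. If $d(W)\leq1$, rescaling the simple roots along a spanning tree moves any Cartan matrix into a commutative subfield generated over $\R$ by one element. Every finite restriction of the resulting oriented matroid is then realizable over $\R$. The perturbation in \ref{pert} varies only one parameter, but it relies on \eqref{persist}, whose analogue for larger sets of roots fails.

\subsection{}
We leave the following questions open. The first problem of \cite[5.4]{DW}, on realizability of hypercontractions, is also not addressed here.

\begin{enumerate}
\item Does every irreducible non-affine Coxeter system of rank at least four with $d(W)=1$ have a non-realizable oriented matroid root system?
\item Can a group with $d(W)=0$ have one? The group $E_{10}$ is a natural test case.
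\item In rank $n\geq5$, are there oriented matroid root systems of irreducible groups, with $n$ independent simple roots, which are representable over no division ring?
\item Is every finite oriented matroid a minor of an oriented matroid root system of some universal Coxeter group?
\end{enumerate}

\end{document}
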